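# Synchronization and three-cluster states in the finite Kuramoto model with broken rotational symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze $N$ identical Kuramoto oscillators with a symmetry-breaking coupling, without passing to a reduced model. An exact identity for the product of all pair distances shows that, for attractive coupling, almost every solution synchronizes at least $N-1$ oscillators. All $N$ synchronize outside an explicit parameter strip that shrinks to a line segment as $N\to\infty$. For repulsive coupling, we show that multi-cluster states are created by a term of order $1/N$ that the Watanabe–Strogatz reduction discards. At every point of the multi-cluster region predicted by that reduction, a large network has about $3^{N-1}$ stable three-cluster orbits, with an explicit attraction rate of order $N^{-2}$. For weak symmetry breaking we determine which cluster sizes are stable and, for odd $N$, prove that oscillators merge from almost every initial condition.

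## I. Introduction

Phase models in the tradition of Winfree and Kuramoto [1,2] are a basic tool for the study of collective rhythms. Identical oscillators coupled through a first harmonic are especially tractable, because the Watanabe–Strogatz (WS) theory reduces their dynamics to three variables [3]. The same theory restricts the possible attractors [4]. In particular it prevents several clusters from forming, so multi-cluster states signal that the WS structure has been broken [5].

Chandrasekar, Manoranjani and Gupta [6] added to the Kuramoto model an interaction that destroys its rotational symmetry; see also [7]. Mihara and Medrano-T. [8] studied this model for identical oscillators. They approximated the network by a planar WS equation, found its bifurcations, and used simulations to assign three collective states to the resulting regions: a synchronized rotational state (SRS), a synchronized stationary state (SSS) and a multi-cluster state (MCS). Their diagram is not proved for the network itself, and the planar equation cannot account for the clusters.

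In this paper we treat the $N$-dimensional equations directly. For attractive coupling we prove almost global synchronization (Result 1). For repulsive coupling we prove that stable MCS exist throughout the predicted region when $N$ is large (Result 2). For weak symmetry breaking we find the stable cluster sizes (Result 3) and show why there are three clusters (Result 4).

Two earlier ideas are used. The first is Rantzer's method of density functions [9]. Ryoo [10] applied a volume argument, together with the Łojasiewicz theorem, to the Winfree model, and Taga and Nakao [11] found densities built from pair distances for systems in the WS class. Our density works for a system outside that class. The second is averaging on a manifold of WS orbits, as done by Ronge, Zaks and Pereira [12]. Here the first-order average vanishes, and the clusters appear at second order.

Section II presents the model. In Sec. III we follow pairs of oscillators and obtain the exact density. Section IV contains the main results and their proofs, Sec. V assembles the phase diagram, and Sec. VI lists what remains open.

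## II. The model and its self-interaction term

Measuring time in units of the inverse natural frequency $1/\omega$, the model of [8] reads

$$
\dot\theta_j=F_j=1+\frac2N\sum_{l\ne j}\big[a\sin(\theta_l-\theta_j)+b\sin(\theta_l+\theta_j)\big],\tag{1}
$$

with $a=\varepsilon_1/2\omega$, $b=\varepsilon_2/2\omega\ge0$ and $N\ge3$. Let $Z_n=N^{-1}\sum_je^{in\theta_j}$, $Z=Z_1$ and $R=|Z|$. Then (1) is exactly $\dot\theta_j=f(\theta_j,t)$, where

$$
f(\theta,t)=1+2\,\mathrm{Im}(he^{-i\theta})-\delta\sin2\theta,\qquad h=aZ-b\bar Z,\qquad \delta=\frac{2b}N.\tag{2}
$$

The last term comes from excluding $l=j$, and the WS reduction drops it. We abbreviate

$$
B=\frac{2b(N-1)}N,\qquad \kappa=\frac{2b(N-2)}N .
$$

The Jacobian of (1) is symmetric, so on $\mathbb R^N$ the system is an analytic gradient flow. A *cluster* is a maximal group of two or more oscillators with equal phases. A periodic orbit is *stable* if all its nontrivial Floquet exponents have negative real part.

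We use four standard facts.

- **(F1)** A bounded solution of an analytic gradient flow converges to an equilibrium [13].
- **(F2)** The solutions that converge to equilibria with a positive eigenvalue form a null set. This follows from the center-stable manifold theorem [14].
- **(F3)** The limit set of a bounded solution is connected and internally chain transitive. If it meets a trapping region, it lies inside it [15].
- **(F4)** A compact normally attracting manifold on which the flow is isometric persists under small smooth perturbations. For any fixed $r$, the perturbed manifold is jointly $C^r$ in the point and the parameter, and it has a $C^1$ stable fibration [16].

## III. Pair behavior and an exact density

Let $d_{jk}=|e^{i\theta_j}-e^{i\theta_k}|$. The identity $\cot\frac{x-y}2\,[\sin(x+z)-\sin(y+z)]=\cos(x+z)+\cos(y+z)$ gives

$$
\begin{aligned}
g_{jk}\equiv\frac d{dt}\log d_{jk}^2={}&-\frac{2a}N\sum_l\big[\cos(\theta_j-\theta_l)+\cos(\theta_k-\theta_l)\big]\\
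&+\frac{2b}N\sum_{l\ne j,k}\big[\cos(\theta_j+\theta_l)+\cos(\theta_k+\theta_l)\big].
\end{aligned}\tag{3}
$$

The right side is smooth on the whole torus, including at collisions.

If the $\delta$ term were absent from (2), we would have $|g_{jk}|\le4|h|$. A solution with $R\to0$ exponentially would then keep all its distances bounded below. Thus the attractor at the origin of the planar equation does not produce clusters.

Define

$$
D=\prod_{j<k}d_{jk}^2,\qquad E=\frac{2b}{N^2}\sum_{j\ne l}\cos(\theta_j+\theta_l),
$$

where the sum is over ordered pairs. Differentiating (1) and summing (3), we find

$$
\operatorname{div}F=2a(1-NR^2)+NE,\qquad \frac d{dt}\log D=-2aN(N-1)R^2+N(N-2)E .
$$

For a density $\varrho$, write $\mathcal L[\varrho]=\operatorname{div}F+\frac d{dt}\log\varrho$. This is the local growth rate of the measure $\varrho\,d\theta$ under the flow. Eliminating first $E$ and then $R$ yields

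$$
\boxed{\ \mathcal L\big[D^{-1/(N-2)}\big]=2a\Big(1+\frac{N}{N-2}R^2\Big)\ }\tag{4}
$$

and

$$
\mathcal L\big[D^{-1/(N-1)}\big]=2a+\frac N{N-1}E.\tag{5}
$$

The parameter $b$ has disappeared from (4). In particular, for $a=0$ the network preserves the measure $D^{-1/(N-2)}d\theta$.

**Lemma 1.** *Let $\varrho$ be smooth and positive away from collisions, and let $\mathcal L[\varrho]$ extend continuously to the torus. Suppose that $\mathcal L[\varrho]>0$ on a compact set $V$, and that $\varrho$ is locally integrable outside a closed invariant set $\Gamma$. Then almost every solution whose limit set lies in $V$ tends to $\Gamma$.*

*Proof.* Take a closed neighborhood $V'$ of $V$ on which $\mathcal L[\varrho]\ge c>0$, and a compact set $K$ disjoint from $\Gamma$. Let $Y_n$ be the set of collision-free initial points whose forward orbit stays in $V'$ and lies in $K$ at time $n$. Liouville's formula gives $\int_{Y_n}\varrho\le e^{-cn}\int_K\varrho$. By Borel–Cantelli, almost no point belongs to infinitely many $Y_n$.

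Now exhaust the complement of $\Gamma$ by countably many sets $K$. Solutions that enter $V'$ later are covered because the flow preserves null sets. Since $\Gamma$ is invariant, convergence at integer times implies convergence at all times. ∎

**Lemma 2.** *If $\beta>0$ and $m\beta<1$, then $D^{-\beta}$ is integrable near any configuration whose clusters have at most $m$ members.*

*Proof.* Locally the singular factors separate by cluster. For a cluster of size $n\le m$, the inequality of arithmetic and geometric means gives

$$
\prod_{j<k}d_{jk}^{-2\beta}\le\frac1n\sum_j\prod_{k\ne j}d_{jk}^{-n\beta}.
$$

Each term on the right is integrable, since $n\beta<1$. ∎

## IV. Analysis of the full network

### A. Solutions with $R=1$

On the synchronized circle $\Delta$, the motion is $\dot\theta=1+B\sin2\theta$. By (3), small distances grow at the rate $-2a+\kappa\cos2\theta$.

For $B<1$ the circle is a periodic orbit, the SRS. The time average of $\cos2\theta$ vanishes on it, so its transverse exponent is $-2a$.

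For $B>1$, two equilibria attract along $\Delta$. These are the SSS, and they have $\cos2\theta=-\sqrt{1-B^{-2}}$. Their transverse eigenvalue is negative exactly when

$$
a>-\frac{N-2}{2(N-1)}\sqrt{B^2-1}.\tag{6}
$$

### B. Attractive coupling, $a>0$

Let $\Sigma$ be the invariant set on which at least $N-1$ phases coincide.

**Result 1.** *Let $a>0$ and $b\ge0$.*

*(a) Almost every solution tends to $\Sigma$. In particular, $\liminf_{t\to\infty}R\ge1-2/N$.*

*(b) Almost every solution tends to $\Delta$ if any one of the following holds:*

- *(i) $a>|1-4/N|\,b$;*
- *(ii) $N\ge5$ and $b\ge N/(2N-7)$;*
- *(iii) $N\ge5$ and $a\ge5N^{-1/3}$.*

*In these cases, almost every solution converges to the SRS if $B<1$, and to an SSS if $B>1$.*

*Proof of (a).* Since $\frac d{dt}\log D$ is bounded, (4) shows that $\mathcal L[D^{-\beta}]>0$ on the whole torus for $\beta$ slightly below $1/(N-2)$. By Lemma 2, this density is locally integrable outside $\Sigma$. Lemma 1 gives the claim.

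*Proof of (b).* On $\Sigma$, let $\theta$ be the common phase and $\phi$ the remaining one. With $s=\theta-\phi$ and $\sigma=\theta+\phi$,

$$
\dot\theta=1+\kappa\sin2\theta+\frac2N(b\sin\sigma-a\sin s),\qquad
\dot\phi=1+\frac{2(N-1)}N(b\sin\sigma+a\sin s).\tag{7}
$$

Put $\Xi=\sum_{j<k}d_{jk}^2$. The function $\frac d{dt}\log\Xi$ is a weighted mean of the $g_{jk}$, which all agree on $\Delta$. It therefore extends continuously to the torus, and on $\Sigma$ it equals

$$
g=-2a(1+\cos s)+\kappa(\cos2\theta+\cos\sigma).\tag{8}
$$

On $\Sigma$ we also have $\frac N{N-1}E=\kappa\cos2\theta+\frac{4b}N\cos\sigma$. Hence, by (5),

$$
\mathcal L\big[D^{-1/(N-1)}\Xi^{-\mu}\big]=2a+2a\mu(1+\cos s)+(1-\mu)\kappa\cos2\theta+\Big(\frac{4b}N-\mu\kappa\Big)\cos\sigma.\tag{9}
$$

Lowering the exponent $1/(N-1)$ slightly preserves strict positivity of $\mathcal L$ on a compact set. It also makes the density locally integrable outside $\Delta$. By part (a) and Lemma 1, it thus suffices to find such a density with $\mathcal L>0$ on the relevant part of $\Sigma$.

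**Case (i).** For $\mu=1$, the right side of (9) is at least $2a-2b|1-4/N|>0$. In the other two cases we may therefore assume $a<b$.

**Case (ii).** Where $\cos2\theta=0$ we have $\sin\sigma=\pm\cos s$, so the last term of $\dot\theta$ in (7) is at most $2\sqrt2\,b/N$ in modulus. The hypothesis gives $\kappa-2\sqrt2\,b/N>1$. Hence $\dot\theta$ has the sign of $\sin2\theta$ at these points, and $\Sigma^-=\{\cos2\theta\le0\}$ is a trapping region in $\Sigma$. By (F3), a limit set $\Lambda\subset\Sigma$ either avoids $\Sigma^-$ or lies in it.

Suppose that $\Lambda$ avoids $\Sigma^-$. For $\mu=2/(N-2)$, the right side of (9) is at least $2a+2b(1-4/N)\cos2\theta$. This is positive on $\{\cos2\theta\ge0\}$, and Lemma 1 applies.

Suppose that $\Lambda\subset\Sigma^-$ and that $\Lambda$ meets $\Delta$. On $\Delta\cap\Sigma^-$ we have $g\le-4a$. The solution eventually stays close to $\Sigma^-$, so once $\Xi$ is small it decays to zero.

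Suppose finally that $\Lambda\subset\Sigma^-\setminus\Delta$. By connectedness, the exceptional oscillator is always the same one, $\theta$ is confined to an arc, and $s$ stays in $(0,2\pi)$. The solution is then bounded in $\mathbb R^N$, and by (F1) it converges to an equilibrium. There $g=0$, so (8) and $\kappa<2b$ give $b\cos\sigma\ge a(1+\cos s)$. Consequently

$$
\frac{\partial\dot\phi}{\partial\phi}=\frac{2(N-1)}N(b\cos\sigma-a\cos s)>0 .
$$

A symmetric matrix with a positive diagonal entry has a positive eigenvalue. By (F2), such solutions form a null set.

**Case (iii).** We may assume $a<b<N/(2N-7)\le5/3$. Together with $a\ge5N^{-1/3}$, this forces $N\ge28$. Then $b<4/7$ and $B-1<5/(2N-7)<N^{-2/3}$.

Let $\Psi=N^{-1}\sum_jF_j$ be the mean velocity, and set $\eta=2N^{-2/3}$. From (1),

$$
E+i(\Psi-1)=\frac{2b}{N^2}\sum_{j\ne l}e^{i(\theta_j+\theta_l)},
$$

which has modulus at most $B$. Thus $y=\Psi-1+B$ satisfies $y\ge0$, $E^2\le2By$ and $\Psi+\eta\ge y+\eta/2$. It follows that

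$$
\frac{|E|}{\Psi+\eta}\le\sqrt{B/\eta}.
$$

On $\Sigma$ we have $\dot\theta=\Psi+\dot s/N$ and $\dot\sigma=2\Psi-(N-2)\dot s/N$. Differentiating $\Psi$ gives

$$
\dot\Psi=2E\Psi+\mathcal E,\qquad \mathcal E=\frac{2B(N-2)}{N^2}(\cos2\theta-\cos\sigma)\,\dot s .
$$

Here $\dot s=\kappa(\sin2\theta-\sin\sigma)-2a\sin s$, and $|(\cos2\theta-\cos\sigma)(\sin2\theta-\sin\sigma)|\le2$. Therefore $|\mathcal E|\le 2B(2\kappa+4a)/N\le16Bb/N$. Using (5), $N/(N-1)=2b/B$ and $b\le B$, we obtain on $\Sigma$

$$
\begin{aligned}
\mathcal L\big[D^{-1/(N-1)}(\Psi+\eta)^{-b/B}\big]&=2a+\frac bB\,\frac{2\eta E-\mathcal E}{\Psi+\eta}\\
&\ge2a-\big(2\sqrt{2b}+16b^2\big)N^{-1/3}>2a-8N^{-1/3}>0 .
\end{aligned}
$$

Lemma 1 applies again.

It remains to identify the limit in $\Delta$. For $B<1$, the circle $\Delta$ is the SRS. For $B>1$, its only chain transitive subsets are four equilibria, and (F2) discards the two that repel along $\Delta$. ∎

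### C. Repulsive coupling: the effective third harmonic

Consider a smooth family of solutions of (2) with $\theta_j=t+\psi_j+O(\delta)$, where the configuration $\psi$ has $Z=0$. Write $q=Z_2(\psi)$ and $p=Z_3(\psi)$, and assume $|q|<1$. Equation (2) implies

$$
\dot Z=iZ+h-\bar hZ_2-\tfrac\delta2(Z_3-\bar Z).
$$

Setting $Ze^{-it}=\delta\xi+O(\delta^2)$ and $he^{-it}=\delta\gamma+\delta^2\tilde\gamma+O(\delta^3)$, we obtain

$$
\dot\xi=\gamma-q\bar\gamma-\tfrac12pe^{2it},\qquad \gamma=a\xi-be^{-2it}\bar\xi.\tag{10}
$$

**Lemma 3.** *Suppose that $\xi$ is $2\pi$-periodic, and write $\gamma=\sum_n\gamma_ne^{int}$. Then the time-$2\pi$ map of the scalar equation $\dot\theta=f(\theta,t)$ is*

$$
\theta\mapsto\theta+2\pi+2\pi\delta^2G(\theta)+O(\delta^3),
$$

*where the error bound holds also for all $\theta$-derivatives. Here*

$$
G(\theta)=\tfrac12\mathrm{Re}\big(\gamma_2e^{-3i\theta}\big)+\mathrm{Re}\big(He^{-i\theta}\big)+\Omega\tag{11}
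$$

*for some complex number $H$, and $\Omega=-\frac12+\sum_{n>0}\frac2n(|\gamma_n|^2-|\gamma_{-n}|^2)$.*

*Proof.* Averaging (10) gives $\gamma_0=q\bar\gamma_0$, so $\gamma_0=0$. For $x=\theta-t$, the term of order $\delta$ in $\dot x$ is $\sum_{n>0}A_n(x)e^{int}+\text{c.c.}$, where

$$
A_n=i\big(\tfrac12\mathbf 1_{\{n=2\}}e^{2ix}-\gamma_ne^{-ix}+\bar\gamma_{-n}e^{ix}\big).
$$

This term has zero time average, so there is no displacement at first order. Substituting its time integral back into the equation gives the second-order displacement $2\pi G$, with

$$
G=\sum_{n>0}\frac2n\,\mathrm{Im}\big(\bar A_n'A_n\big)+2\,\mathrm{Im}\big(\langle\tilde\gamma\rangle e^{-ix}\big).
$$

Here $\langle\cdot\rangle$ is the time average. For $n\ne2$, $\mathrm{Im}(\bar A_n'A_n)=|\gamma_n|^2-|\gamma_{-n}|^2$. For $n=2$ there are, in addition, the constant $-\frac12$, first harmonics, and

$$
\mathrm{Im}\big(i\gamma_2e^{-3ix}-\tfrac i2\bar\gamma_2e^{3ix}\big)=\tfrac12\mathrm{Re}\big(\gamma_2e^{-3ix}\big).\qquad ∎
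$$

The second harmonic $\delta\sin2\theta$ therefore acts, through the mean field it excites, as a *third*-harmonic coupling of strength $\delta^2$.

### D. Three-cluster orbits

Divide the oscillators into three groups of sizes $m_j=Nw_j$, with all $w_j<1/2$. The subspace on which each group is in phase is invariant. On it, (2) holds with $Z_n=\sum_{j=1}^3w_je^{in\theta_j}$. We treat $w$, $b$ and $\delta$ as independent parameters.

For each cyclic order there are distinct points $u_j=e^{i\psi_j}$, unique up to rotation, with $\sum_j w_ju_j=0$. They have $|q|<1$. At $\delta=0$ they give the periodic orbit $\theta_j=t+\psi_j$. Since $Z$ is a coordinate transverse to this orbit, its two nontrivial multipliers within the subspace are those of the homogeneous part of (10).

If neither multiplier equals 1, the orbit continues analytically in all parameters, with period $T=2\pi+O(\delta)$. Because $Z=O(\delta)$ has period $T$, the function $\xi$ is the unique $2\pi$-periodic solution of (10). Lemma 3 then gives $T=2\pi+O(\delta^2)$. The scalar return map over time $T$ is therefore the map of Lemma 3, with a constant added to $G$.

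The three group phases are fixed points of this map, so $G+\text{const}$ vanishes at $\psi_1,\psi_2,\psi_3$. Let

$$
\Pi(u)=\prod_j(u-u_j)=u^3-e_1u^2+e_2u-e_3 .
$$

With $u=e^{i\theta}$, we claim that

$$
G+\text{const}=\tfrac12\mathrm{Re}\big[\bar\gamma_2\,\Pi(u)(u+e_1)/u\big].
$$

Indeed, the difference of the two sides is a trigonometric polynomial of degree at most one with three zeros.

The remaining $N-3$ directions are the zero-sum perturbations inside the groups. In group $j$ they obey the linearization of the scalar equation. This gives $m_j-1$ equal Floquet exponents

$$
\lambda_j=\frac{\delta^2}2\,\mathrm{Re}\big[i\bar\gamma_2\,\Pi'(u_j)(u_j+e_1)\big]+O(\delta^3),\tag{12}
$$

locally uniformly in the other parameters.

**Result 2.** *Let $a<0$ and $0<b<\sqrt{1+a^2}$. There are $\epsilon>0$ and $N_0$ with the following property. For $N\ge N_0$, every partition with $\max_j|w_j-\frac13|\le\epsilon$, in either cyclic order, carries a stable three-cluster periodic orbit of (1). This orbit has $R=O(1/N)$, period $2\pi+O(N^{-2})$, and*

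$$
\lambda_j=\frac{6ab^2}{N^2}\,\frac{16+a^2-b^2}{(8+b^2-a^2)^2+36a^2}\Big[1+O\Big(\max_k|w_k-\tfrac13|+\frac1N\Big)\Big].\tag{13}
$$

*There are $(1-o(1))\,3^{N-1}$ such attractors. For $a<0$ and $b>\sqrt{1+a^2}$, the corresponding orbits exist and are unstable.*

*Proof.* For equal weights, $q=e_1=0$, $u_j^3=p$ and $|p|=1$. In the variable $\xi e^{it}$, the homogeneous part of (10) has constant coefficients, with eigenvalues $a\pm\sqrt{b^2-1}$. Both have negative real part if $b^2<1+a^2$. If $b^2>1+a^2$, they have opposite signs. In either case the orbit continues to nearby $w$ and small $\delta$, with the same stability inside the subspace.

The periodic solution of (10) is $\xi=\xi_2e^{2it}+\xi_{-4}e^{-4it}$, where

$$
(2i-a)\xi_2+b\bar\xi_{-4}=-p/2,\qquad (4i-a)\bar\xi_{-4}+b\xi_2=0 .
$$

Since $\gamma_2=2i\xi_2+p/2$, we get

$$
\mathrm{Im}(\gamma_2\bar p)=-\mathrm{Re}\,\frac{4i-a}{a^2-b^2-8-6ia}=\frac{a(16+a^2-b^2)}{(8+b^2-a^2)^2+36a^2}.
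$$

This is negative for $b^2<1+a^2$. At equal weights, (12) reads $\lambda_j=\frac32\delta^2\,\mathrm{Im}(\gamma_2\bar p)+O(\delta^3)$. Analytic dependence on $w$, together with $\delta=2b/N$, gives (13).

By the law of large numbers, $(1-o(1))3^N$ assignments of three labels satisfy the size condition. Placing the labels counterclockwise counts each orbit three times. ∎

For weak symmetry breaking we can treat all group sizes. At $b=0$, the homogeneous part of (10) has eigenvalues $a(1\pm|q|)<0$. Its periodic solution is $\xi=\xi_2e^{2it}+\xi_{-2}e^{-2it}$, where

$$
(2i-a)\xi_2+aq\bar\xi_{-2}=-p/2,\qquad (2i-a)\bar\xi_{-2}+a\bar q\,\xi_2=0 .
$$

Hence $\gamma_2=a\xi_2=cp$, with

$$
c=\frac{|a|}2\,\frac{|a|+2i}{(|a|+2i)^2-a^2|q|^2},\qquad \mathrm{Re}\,c>0,\qquad
-\frac{\mathrm{Im}\,c}{\mathrm{Re}\,c}=\frac2{|a|}\,\frac{4+a^2(1+|q|^2)}{4+a^2(1-|q|^2)}>0.\tag{14}
$$

**Result 3.** *Fix $N$, $a<0$, and three groups in counterclockwise order with all $w_j<1/2$. Put $Q=\prod_j(1-2w_j)$ and $P=Q/(w_1w_2w_3)$. For small $b>0$, the periodic orbit constructed above is stable if*

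$$
w_k-w_l<\frac{2\sqrt Q}{|a|}\,\frac{4+a^2(2-P)}{4+a^2P}\tag{15}
$$

*for every cyclic permutation $(j,k,l)$ of $(1,2,3)$ with $m_j\ge2$. It is unstable if one of these inequalities is strictly reversed.*

*Proof.* The orbit is stable within the subspace, so only the signs in (12) matter. By continuity, the coefficient of $\delta^2$ may be evaluated at $b=0$.

The relations $\sum_j w_j\Pi(u_j)/u_j=\sum_j w_j\Pi(u_j)=0$ give $q=-e_2$ and $p=e_3-e_1e_2$. Since $e_2=e_3\bar e_1$, we have $p=e_3(1-|q|^2)$. Also $p=-(u_1+u_2)(u_2+u_3)(u_3+u_1)$.

Let $\alpha_j$ be the angles of the acute triangle $u_1u_2u_3$. The vectors $w_ju_j$ form a second triangle, with sides $w_j$, angles $\pi-2\alpha_j$ and inradius $\sqrt Q/2$. Its half-angle formulas give

$$
\tan\alpha_j=\frac{1-2w_j}{\sqrt Q},\qquad 1-|q|^2=|p|=8\prod_j\cos\alpha_j=P .
$$

Substituting $u_k=u_je^{2i\alpha_l}$ and $u_l=u_je^{-2i\alpha_k}$, we find

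$$
\Pi'(u_j)(u_j+e_1)=2e_3\sin2\alpha_k\sin2\alpha_l\,\big[2+i(\tan\alpha_k-\tan\alpha_l)\big].
$$

The coefficient of $\delta^2$ in (12) is therefore

$$
2P\sin2\alpha_k\sin2\alpha_l\Big[\mathrm{Im}\,c+\frac{w_k-w_l}{\sqrt Q}\,\mathrm{Re}\,c\Big].
$$

By (14), it is negative exactly when (15) holds. ∎

### E. Formation and number of clusters

**Result 4.** *Let $N\ge5$ be odd and $a<0$.*

*(a) For all sufficiently small $b>0$, almost every solution has $\min_{j<k}d_{jk}(t)\to0$ exponentially.*

*(b) Given $T_0$, for all sufficiently small $b>0$, every stable periodic orbit of period at most $T_0$ has at least three distinct phases and at most three clusters.*

*Proof.* **Reduction to a slow map.** At $b=0$,

$$
\frac d{dt}R^2=\frac{4a}N\sum_j\big[\mathrm{Im}(Ze^{-i\theta_j})\big]^2\le0 .
$$

Equality holds only on $M=\{Z=0\}$ and on finitely many periodic orbits with $R>0$, on which any two phases are equal or antipodal. The nontrivial exponents of these orbits belong to $\{2a,\pm2aR\}$, and the larger group contributes $-2aR>0$. They are thus hyperbolic and unstable.

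Because $N$ is odd, every point of $M$ has at least three distinct phases, and $|q|<1$ on $M$. So $M$ is a compact manifold. It is normally attracting, with exponents $a(1\pm|q|)$, and the flow on it is a rigid rotation. By (F4) it persists as $M_b=\iota_b(M)$.

Since $R^2$ decreases strictly away from these invariant sets, for small $b$ every solution tends to $M_b$ or to one of the continued unstable orbits. The second alternative occurs on a null set.

On $M_b$, the function $Z\circ\iota_b$ is $O(\delta)$ in $C^1$, and points return to within $O(\delta)$ after time $2\pi$. Hence $\xi$ is $2\pi$-periodic. Since $b=N\delta/2$ is now of order $\delta$, Eq. (10) holds with $b=0$. By Lemma 3, the time-$2\pi$ map, pulled back to $M$, is

$$
\psi\mapsto\psi+2\pi\delta^2X(\psi)+O(\delta^3)\quad\text{in }C^1,\qquad X_j=G(\psi_j).
$$

The field $X$ is tangent to $M$, whose normal space is spanned by $(\cos\psi_j)_j$ and $(\sin\psi_j)_j$. This determines $H$ in (11). With $u_j=e^{i\psi_j}$ and $\mathrm{pr}$ the orthogonal projection onto the tangent space,

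$$
X=\Omega\mathbf 1+\mathrm{pr}\big[\tfrac12\mathrm{Re}(cp\,\bar u_j^3)\big]_j .
$$

**Two properties of $X$.** First, $\cot\frac{\psi_j-\psi_k}2=i\frac{u_j+u_k}{u_j-u_k}$. On $M$ this gives

$$
\sum_{j<k}\cot\tfrac{\psi_j-\psi_k}2\,(u_j-u_k)=0,\qquad \sum_{j<k}\cot\tfrac{\psi_j-\psi_k}2\,(u_j^3-u_k^3)=iN(N-3)p .
$$

Therefore

$$
X\cdot\nabla\log D=\tfrac12N(N-3)\,|p|^2\,\mathrm{Im}\,c,\tag{16}
$$

which is negative wherever $p\ne0$.

Second, $\Omega$ is rotation invariant, so $\Omega\mathbf 1$ is divergence-free on $M$. At a point with $p=0$, only the derivative $dp=\frac{3i}N\sum_j u_j^3\,d\psi_j$ contributes to the divergence of the other term. Thus

$$
\operatorname{div}_MX=-\frac{3\,\mathrm{Im}\,c}{2N}\,\big\|\mathrm{pr}\,(u_j^3)_j\big\|^2>0\qquad\text{at }p=0.\tag{17}
$$

To see that the inequality is strict, suppose the projection vanishes. Then $u_j^3$ is a fixed linear combination of $u_j$ and $\bar u_j$, so $u_j^2$ takes at most two values. The phases then lie in at most two antipodal pairs, and $Z=0$ forces $N$ to be even.

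**Proof of (a).** By (16), (17) and compactness, there is $\beta>0$ such that $\operatorname{div}_MX-\beta X\cdot\nabla\log D>0$ on all of $M$.

The collision hyperplanes meet $M$, and hence $M_b$, transversally, so $D>0$ almost everywhere on $M_b$. By (3), the change of $\log D$ over time $2\pi$ is smooth even at collisions. It therefore equals $2\pi\delta^2X\cdot\nabla\log D+O(\delta^3)$ uniformly.

It follows that each iterate multiplies the measure $D^{-\beta}\,d\mathrm{vol}$ on $M_b$ by at least $e^{c_1\delta^2}$, for some $c_1>0$. The points for which $D\ge e^{-\nu n}$ after $n$ iterates then have measure $O(e^{(\beta\nu-c_1\delta^2)n})$. This is summable for small $\nu>0$. By Borel–Cantelli, $D$ decays exponentially for almost every point of $M_b$.

Two solutions in the same stable fiber approach each other exponentially. By (3), their increments of $\log D$ differ by a bounded amount. The fibration is $C^1$, so the conclusion extends to almost every point in the basin of $M_b$. This proves (a).

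**Proof of (b).** A stable periodic orbit lies on $M_b$, so it has at least three distinct phases. Suppose that there are such orbits with four or more clusters for a sequence $b\to0$. Along a subsequence, their initial points converge to some $\psi^*\in M$, and their periods are $T=2\pi n+O(\delta^2)$ with $n$ fixed.

If $p(\psi^*)=0$, then by (17) the Jacobian of the period map on $M_b$ is

$$
1+2\pi n\delta^2\operatorname{div}_MX(\psi^*)+o(\delta^2)>1 .
$$

This contradicts stability.

If $p(\psi^*)\ne0$, consider the displacement of the scalar return map, less $2\pi n$, divided by $2\pi n\delta^2$. Along a further subsequence it converges, with all derivatives, to $G+\text{const}$. This is a nonzero trigonometric polynomial of degree three. Hence the scalar map has at most six fixed points for small $b$.

Each cluster of a stable orbit is an attracting fixed point of this map, and any two such points are separated by another fixed point. There can be at most three of them, a contradiction. ∎

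## V. Collective dynamics and phase diagram

We can now describe the three states for the network itself.

**Synchronized rotational state.** It is stable for $a>0$ and $b<N/[2(N-1)]$. This threshold interpolates between the values $b=1$ for two oscillators and $b=1/2$ for the planar equation, both found in [8]. Under the conditions of Result 1(b), the SRS attracts almost every solution.

**Synchronized stationary state.** It is stable for $b>N/[2(N-1)]$ under condition (6), whose boundary tends to the transcritical curve $b=\sqrt{a^2+1/4}$ of [8]. For $a>0$, $N\ge5$ and $b\ge N/(2N-7)$, the two SSS together attract almost every solution.

For each fixed $a>0$, these two almost global statements hold for every $b\ne N/[2(N-1)]$ once $N\ge\max(5,125a^{-3})$. For $N=4$ they hold for every $a>0$.

**Multi-cluster state.** For large $N$, stable three-cluster orbits exist at every point with $a<0$ and $0<b<\sqrt{1+a^2}$. This upper boundary is sharp for nearly equal clusters. By (6), these orbits coexist with the SSS when $\sqrt{a^2+1/4}<b<\sqrt{1+a^2}$.

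The MCS is a finite-size effect: by (13), its clusters contract on a time scale proportional to $N^2$. Reference [8] reports three clusters for $N=40$, $a=-0.5$ and $b=0.8$. The leading term of (13) is about $-2.4\times10^{-4}$ at those values.

That paper also suggests that states with two or more clusters are stable in general. Result 4(b) shows that this fails for odd $N$ and weak symmetry breaking. Moreover, by (15), stability can depend on the cyclic order of the clusters as well as on their sizes.

## VI. Final remarks

The omitted self-interaction takes the model out of the WS class, but the exact identity (4) still controls the attractive regime for every $N$. In the repulsive regime, the same term generates the third-harmonic coupling (11), which explains the existence, number and slow formation of the clusters.

Some questions remain open. In the part of the half-plane $a>0$ not covered by Result 1(b), we prove only that $N-1$ oscillators synchronize, and we have not excluded an attracting solitary oscillator. For $a<0$, we have not shown that almost every solution converges to a three-cluster orbit. Finally, the thresholds on $N$ and $b$ in Results 2–4 are not explicit.
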